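# Five-dimensional kissing arrangements: a classification and two conjectures of Cohn and Rajagopal

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

A *kissing configuration* is a set of vectors of squared norm 2 whose pairwise inner products are at most 1. In $\mathbb R^5$ the largest possible size lies between 40 and 44 [MV]. Four configurations of 40 points are known. Let $H$ be the hyperplane $x_1+\dots+x_5=0$.

- $D_5=\{\pm e_i\pm e_j\}$ is due to Korkine and Zolotareff.
- $L_5$ (Leech [L]) replaces the eight points of $D_5$ with $x_5=1$ by the points $(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12,1)$ with an odd number of minus signs.
- $Q_5$ (Szöllősi [Sz]) replaces the ten points of $D_5$ with coordinate sum $2$ by the mirror images in $H$ of those with sum $-2$.
- $R_5$ (Cohn and Rajagopal [CR]) arises from $L_5$ in the same way.

Szöllősi proved that there are at least three non-isometric configurations of 40 points. Cohn and Rajagopal raised this to four, which is still the best count [Se]. They made two conjectures:

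- No kissing configuration in $\mathbb R^6$ with $Q_5$ or $R_5$ as a cross section has 72 or more points [CR, Conjecture 3.1]. The record in $\mathbb R^6$ is 72.
- Every "valid four-colored point configuration" in the plane has upper density at most 1 [CR, Conjecture 4.1]. These configurations encode the layered sphere packings in which $D_5,L_5,Q_5,R_5$ occur.

Since then, Self [Se] has proved that $Q_5$ and $R_5$ are infinitesimally jammed, and Salmon [Sa] has studied linear programming bounds for layered packings. I know of no earlier proof of either conjecture.

This paper turns "at least four" into "exactly four" for a class containing all known examples, and proves both conjectures in stronger forms.

Call $p\in K$ *integral* if $\langle p,q\rangle\in\mathbb Z$ for all $q\in K$. Put
$$D_4=D_5\cap\{x_5=0\},\qquad A_4=D_5\cap H,\qquad A_4'=L_5\cap H.$$
These sets have 24, 20 and 20 points. A *copy* of a set is its image under a linear isometry.

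**Theorem 1.** Let $K\subset\mathbb R^5$ be a kissing configuration. Suppose that

(i) $K$ has three linearly independent integral points, or

(ii) $K$ contains a copy of $D_4$, $A_4$ or $A_4'$.

Then $|K|\le 40$, with equality if and only if $K$ is isometric to $D_5$, $L_5$, $Q_5$ or $R_5$. Each of these four satisfies both (i) and (ii).

Szöllősi found $Q_5$ by a computer search in which four particular vectors are required to be integral, which leaves finitely many candidate points. Part (i) allows any three independent vectors, so the candidates form a continuum. No symmetry is assumed.

**Theorem 2.** A kissing configuration in $\mathbb R^6$ containing a copy of $Q_5$ or $R_5$ has at most 70 points. One containing a copy of $D_5$ or $L_5$ has at most 72 points.

This proves the first conjecture. It also addresses Szöllősi's question about higher-dimensional arrangements containing $Q_5$.

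**Theorem 3.** Let $X\subset\mathbb R^5$ have minimum distance at least $\sqrt2$. Suppose $X$ is invariant under translation by a copy of the face-centered cubic lattice
$$\Lambda=\{x\in\mathbb Z^3:x_1+x_2+x_3\text{ even}\}.$$
Then the upper density of $X$ is at most that of the $D_5$ lattice.

The second conjecture is the special case in which the layers of $X$ are shifted only by vectors of the dual lattice $\Lambda^*$. Theorem 3 allows arbitrary shifts.

I do not construct a fifth configuration or prove that the kissing number is 40, and I do not claim that 70 is sharp. Theorem 1 shows that a fifth configuration, or one with 41 points, must violate both (i) and (ii). All calculations below can be checked by hand. Angles are in degrees.

## 2. Reduction to a problem on a circle

Assume (i). The three integral points generate an integral lattice spanned by vectors of squared norm 2. Its root system $\Phi$ is therefore $A_3$, $A_2+A_1$ or $3A_1$, with 12, 8 or 6 roots. Let $U$ be the span of $\Phi$ and $W$ its Weyl group.

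Every root has integer inner products with $K$, so $K\cup\Phi$ is a kissing configuration satisfying (i). We may thus assume $\Phi\subset K$.

Write a point of $K\setminus\Phi$ as $(x,v)\in U\oplus\mathbb R^2$. Then $\langle x,r\rangle\in\{0,\pm1\}$ for all $r\in\Phi$. So, in a closed Weyl chamber containing $x$, the component of $x$ along each irreducible factor of $\Phi$ is zero or a fundamental weight. Call the orbit $Wx$ the *type* of the point and $|Wx|$ its *weight*.

For a closed chamber $C$, let $K_C$ be the set of points $(x,v)\in K\setminus\Phi$ with $x\in C$. Such a point is determined by its type and the direction of $v$, since $|v|^2=2-|x|^2>0$. We picture it as a *bead* on a circle and call $K_C$ a *necklace*. Two beads must be at angular distance at least $\delta$, where
$$\cos\delta=\frac{1-\langle x,x'\rangle}{\sqrt{(2-|x|^2)(2-|x'|^2)}}.\tag{1}$$
This number depends only on the two types.

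There are $|W|$ closed chambers, and $x$ lies in $|W|/|Wx|$ of them. Writing $\operatorname{wt}$ for total weight, we get
$$|K|-|\Phi|=\frac1{|W|}\sum_C\operatorname{wt}(K_C).\tag{2}$$

## 3. The heaviest necklaces

We show that every necklace has weight at most $40-|\Phi|$, and we find the *extremal* necklaces, which attain this bound.

The first two cases use the same observation. Suppose numbers $\lambda(s)$ satisfy $\lambda(s)+\lambda(t)\le\delta(s,t)$ for all types $s,t$. Call a pair of types *tight* if equality holds. For a necklace with at least two beads, summing over the gaps gives
$$2\sum_{\text{beads}}\lambda\le360.\tag{3}$$
If equality holds in (3), all consecutive pairs are tight and at distance exactly $\delta$. The cyclic word of types then determines the necklace up to an isometry of the circle.

### The case $\Phi=A_3$

The types are $O,a,b,c$, with weights $6,4,4,1$. They are represented by the fundamental weights $\omega_O,\omega_a,\omega_b$ and by $0$, where
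$$|\omega_O|^2=1,\quad|\omega_a|^2=|\omega_b|^2=\tfrac34,\quad\langle\omega_O,\omega_a\rangle=\langle\omega_O,\omega_b\rangle=\tfrac12,\quad\langle\omega_a,\omega_b\rangle=\tfrac14.$$
Put $\alpha=\arccos\frac35\approx53.13$ and $\beta=90-\alpha/2\approx63.43$. Formula (1) gives:

| pair | $OO$ | $Oa,Ob$ | $Oc$ | $ab$ | $aa,bb$ | $ac,bc$ | $cc$ |
|---|---|---|---|---|---|---|---|
| $\delta$ | $90$ | $\beta$ | $45$ | $\alpha$ | $>78$ | $>50$ | $60$ |

**Lemma 4.** The weight is at most 28. Up to exchanging $a$ and $b$, an extremal necklace has one of the cyclic words
$$OabOba,\quad OabOab,\quad ObObab,\quad OaObab,\quad OcOcOab,\quad OcOcOcOc,$$
and each of its gaps equals the corresponding $\delta$.

These words match the six local arrangements in the triangle tilings of [CR, §4.1].

*Proof.* Take $\lambda(O)=90-\alpha$, $\lambda(a)=\lambda(b)=\alpha/2$ and $\lambda(c)=\alpha-45$. The tight pairs are $Oa,Ob,Oc,ab$. Suppose there are $k$ beads $O$, $t$ beads $a$ or $b$, and $z$ beads $c$. Then (3) reads
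$$(180-2\alpha)k+\alpha t+(2\alpha-90)z\le360.\tag{4}$$
In particular $k\le4$. Since $2\alpha-90>\alpha/4$,
$$4t+z\le\frac4\alpha\bigl(360-(180-2\alpha)k\bigr),$$
and this is strict if $z>0$. For $k=0,1,2,3,4$ the right side has integer part $27,21,16,10,4$. Hence $6k+4t+z\le28$, and equality requires $k\ge2$. Suppose equality holds.

- If $k=2$, the right side is exactly 16, so $(t,z)=(4,0)$.
- If $k=3$, then $4t+z=10$. The pair $(t,z)=(2,2)$ gives equality in (4), while $(1,6)$ and $(0,10)$ violate (4).
- If $k=4$, the beads $O$ are 90 apart. Since $90<2\beta$, we have $(t,z)=(0,4)$.

In each case (4) is an equality, so all consecutive pairs are tight. For $k=2$, the two beads $O$ split the others as $2+2$ or $1+3$, which gives the first four words. For $k=3,4$, each $c$ lies between two beads $O$, which gives the last two. ∎

### The case $\Phi=A_2+A_1$

Let $\omega_1,\omega_2$ be the fundamental weights of $A_2$. They have squared norm $\frac23$ and inner product $\frac13$. Let $\mu$ be the fundamental weight of $A_1$, of squared norm $\frac12$.

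The *large* types are $A=\omega_1+\mu$ and $B=\omega_2+\mu$, of weight 6. The *small* types are $a=\omega_1$, $b=\omega_2$, $P=\mu$ and $c=0$, of weights $3,3,2,1$. Put $\gamma=\arccos\frac15\approx78.46$. Formula (1) gives:

| pair | $AA,BB$ | $AB$ | $Aa,Bb$ | $Ab,Ba$ | $AP,BP$ | $Ac,Bc$ | both small |
|---|---|---|---|---|---|---|---|
| $\delta$ | $180-\gamma$ | $\gamma$ | $>71$ | $90-\gamma/2$ | $\beta$ | $\gamma/2$ | $\ge45$ |

**Lemma 5.** The weight is at most 32. An extremal necklace has one of the cyclic words
$$AbAcBaBc,\qquad AbAbAcBc,\qquad BaBaBcAc,$$
and each of its gaps equals the corresponding $\delta$.

*Proof.* Take $\lambda=\gamma-45$ for large types, and $\lambda=w(45-\gamma/2)$ for a small type of weight $w$. The tight pairs are $Ab,Ba,Ac,Bc$.

Suppose there are $k$ large beads and the small beads have total weight $m$. Since $5\gamma>360$, we have $k\le4$. Inequality (3) says $(2\gamma-90)k+(90-\gamma)m\le360$. This rearranges to
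$$(90-\gamma)(6k+m-32)\le(630-8\gamma)(k-4).$$
Since $630-8\gamma>0$, the weight $6k+m$ is at most 32.

Equality forces $k=4$, $m=8$ and equality in (3). Large and small beads then alternate, and the four small beads have weights $3,3,1,1$. A bead $c$ lies between $A$ and $B$, because two equal large beads need distance $180-\gamma>\gamma$. A bead of weight 3 lies between equal large beads. This leaves the three stated words. ∎

### The case $\Phi=3A_1$

Let $\mu_1,\mu_2,\mu_3$ be the fundamental weights, which are orthogonal and have squared norm $\frac12$. The types are $F=\mu_1+\mu_2+\mu_3$, $E_i=F-\mu_i$, $P_i=\mu_i$ and $c=0$, of weights $8,4,2,1$. Put $\eta=\arccos(1/\sqrt3)\approx54.74$. For $i\ne j$, formula (1) gives:

| pair | $FF$ | $FE_i$ | $FP_i$ | $Fc$ | any $EE$ | $E_iP_i$ | $E_iP_j$ | $E_ic$ | any $PP$ | $P_ic$ | $cc$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\delta$ | $180$ | $90$ | $\eta$ | $0$ | $\ge60$ | $90-\eta$ | $>65$ | $45$ | $>48$ | $\eta$ | $60$ |

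**Lemma 6.** The weight is at most 34. After a rotation, an extremal necklace consists of the following beads, for some indices $i,j$ that may be equal:

- one $F$ and one $c$ at each of the angles $0$ and $180$;
- $P_i,E_i,P_i$ at $\eta,\,90,\,180-\eta$;
- $P_j,E_j,P_j$ at the negatives of these three angles.

*Proof.* Let $f,e,p,z$ count the beads $F,E,P,c$. Clearly $f\le2$. Considering only the beads $P$ and $c$ gives $48p+60z\le360$, strictly if $p>0$. So $p\le7$, and $2p+z$ is bounded as follows:

| $p$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $2p+z\le$ | 6 | 7 | 8 | 9 | 10 | 11 | 13 | 14 |

*Case $f=0$.* If $e\le4$, the weight is at most 30. Suppose $e\ge5$. An arc between consecutive beads $E$ that contains $n\ge1$ other beads has length at least $70+48(n-1)\ge60+10n$. Thus $60e+10(p+z)\le360$, and the weight is at most $4e+2(36-6e)\le32$.

*Case $f=1$.* Put $F$ at $0$. The beads $E$ lie in $[90,270]$, so $e\le4$. The beads $P$ lie in $[\eta,360-\eta]$, so $p\le6$. If $e\le3$, the weight is at most $8+12+13=33$. If $e=4$, the beads $E$ are at $90,150,210,270$. A bead $P$ can then only be at $\pm\eta$, so $p\le2$ and the weight is at most $8+16+8=32$.

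*Case $f=2$.* Put the beads $F$ at $0$ and $180$. The beads $E$ can only be at $\pm90$, so $e\le2$. The beads $P$ lie within $90-\eta$ of $\pm90$, so $p\le4$. The weight is at most $16+8+10=34$, with equality only if $(e,p,z)=(2,4,2)$. In that case the $EP$ distances force the stated beads $P$. The $Pc$ distance then forces the beads $c$ to lie at $0$ and $180$. ∎

## 4. Proof of Theorem 1 under hypothesis (i)

Equation (2) and Lemmas 4–6 give $|K|\le40$. Suppose $|K|=40$. Then every $K_C$ is extremal.

**Step 1: all chambers carry the same necklace.** Two adjacent chambers share the beads whose $U$-component lies on their common wall. So it suffices to show that an extremal necklace is determined by the beads on any one wall.

For $A_3$, a wall omits one type $\tau\in\{O,a,b\}$, and two beads of this type are never consecutive. Consider consecutive remaining beads $s,t$. Their gap is $\delta(s,t)$ if no bead was omitted between them. Otherwise it is $\delta(s,\tau)+\delta(\tau,t)$, which is strictly larger by the table. This identifies the gaps that contain an omitted bead, and fixes its position.

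For $A_2+A_1$, one wall omits the large beads. Each remaining gap then contains exactly one of them. A large bead next to $b$ is $A$, one next to $a$ is $B$, and one between two beads $c$ differs from the other three. This fixes the types and hence the positions.

A second wall omits $A$ and $a$. The number of beads $B$ then identifies the word. The three words are mirror symmetric about their unique $b$, $B$ and $A$, respectively, so the position of that bead determines the necklace. In the first two cases this bead is on the wall. In the third it is the midpoint of the short arc between the two beads $c$. The wall omitting $B$ and $b$ is symmetric to this one.

For $3A_1$, every wall retains the beads $c$, which locate the beads $F$. In each semicircle it retains either $E_i$ or both beads $P_i$, which determines the index $i$.

Consequently, for any chamber $C$,
$$K=\Phi\cup\{(gx,v):g\in W,\ (x,v)\in K_C\}.$$
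Necklaces related by a symmetry of the Dynkin diagram or an isometry of the circle give isometric configurations.

**Step 2: identification.** The four known configurations are pairwise non-isometric, having 20, 12, 10 and 6 antipodal pairs [CR].

For $A_2+A_1$, Lemma 5 leaves at most two isometry classes. The points of $A_4$ are integral in both $D_5$ and $Q_5$, and $A_4$ contains $A_2+A_1$. So the two classes are $D_5$ and $Q_5$.

For $3A_1$, Lemma 6 leaves at most two classes, namely $i=j$ and $i\ne j$. The points of $D_4$ are integral in both $D_5$ and $L_5$, and $D_4$ contains $3A_1$. So the two classes are $D_5$ and $L_5$.

For $A_3$, first take $\Phi=\{\pm e_i\pm e_j:i<j\le3\}$. Then $D_5$ has four beads $O$ and $L_5$ has three. This accounts for the last two words of Lemma 4.

Next take $\Phi_0=\{e_i-e_j:i\ne j,\ i,j\le4\}$, which is integral in all four configurations. Here $v=\bigl(\frac12(x_1+\dots+x_4),\,x_5\bigr)$. The beads of $D_5$ are
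$$O\text{ at }(\pm1,0),\qquad a\text{ at }(\tfrac12,\pm1),\qquad b\text{ at }(-\tfrac12,\pm1).$$
Passing to $L_5$ exchanges $a$ and $b$ in the upper half-plane. The hyperplane $H$ corresponds to the line through $\pm(\frac12,-1)$. Reflecting the half-plane $2v_1+v_2<0$ in this line produces $Q_5$ and $R_5$. The resulting words are
$$D_5:\ OabOba,\qquad L_5:\ OabOab,\qquad Q_5:\ ObObab,\qquad R_5:\ OaObab.$$
These are the first four words of Lemma 4. ∎

## 5. Configurations with a prescribed cross section

For a kissing configuration $S\subset\mathbb R^n$, let
$$S^\circ=\{x:\langle x,s\rangle\le1\text{ for all }s\in S\}.$$
The next lemma is a form of the standard projection argument for spherical caps.

**Lemma 7.** Suppose $|x|^2\le\rho<\frac32$ on $S^\circ$. Let $K\subset\mathbb R^{n+1}$ be a kissing configuration containing $S\times\{0\}$. Then every other point $(x,h)\in K$ has $x\in S^\circ$ and $h\ne0$. If $(x,h)$ and $(x',h')$ are distinct points of $K$ with $hh'>0$, then $x,x'\neq0$ and
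$$\cos\angle(x,x')\le1-1/\rho.$$
Equality requires $|x|^2=|x'|^2=\rho$.

*Proof.* Clearly $x\in S^\circ$, so $h^2\ge2-\rho>\frac12$. Assume $h,h'>0$. If $x=0$, the two points have inner product $\sqrt2\,h'>1$, which is impossible. Likewise $x'\ne0$. Now
$$\cos\angle(x,x')\le\frac{1-hh'}{\sqrt{(2-h^2)(2-h'^2)}}.$$
The $h$-derivative of the right side has the sign of $h-2h'$, which is negative because $h<\sqrt2<2h'$. The same holds for $h'$. So the unique maximum is at $h=h'=\sqrt{2-\rho}$, where the value is $1-1/\rho$. ∎

Every set $S$ used below contains $\Phi_0$ and is invariant under its Weyl group. Write $x\in S^\circ$ as $(\xi,w)$ with $\xi$ in the span of $\Phi_0$. After applying the Weyl group, we may assume that $\xi$ lies in the simplex
$$\Delta=\operatorname{conv}(0,\omega_a,\omega_O,\omega_b).$$

### Proof of Theorem 1 under hypothesis (ii)

By Section 4, each $S\in\{D_4,A_4,A_4'\}$ consists of $\Phi_0$ and the orbits of two opposite beads. These beads have type $O$ for $D_4$, and weight 4 otherwise. We work in the four-dimensional span of $S$, so $w$ lies on a line.

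For $x=(\xi,w)\in S^\circ$, the bead $(\omega,v)$ on the same side as $w$ gives
$$|x|^2\le|\xi|^2+\frac{(1-\langle\xi,\omega\rangle)^2}{|v|^2}.$$
The right side is strictly convex in $\xi$. Its values at the vertices of $\Delta$ are $1,1,1,1$ for type $O$ and $\frac45,\frac45,\frac65,\frac65$ for type $a$. Type $b$ is symmetric to type $a$.

So Lemma 7 applies with $\rho=1$ for $D_4$ and $\rho=\frac65$ for $A_4$ and $A_4'$. Moreover, $|x|^2=\rho$ forces $\xi$ to be a vertex of $\Delta$. In that case $x$ has integer inner products with $\Phi_0$.

We use two known results on unit vectors in $\mathbb R^4$.

- If all pairwise inner products are at most $0$, there are at most 8 vectors, with equality only for the regular cross-polytope [R].
- If all pairwise inner products are at most $\frac16$, there are at most 10 vectors, with equality only for the normalized edge midpoints of a regular simplex [BV].

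Applying these on each side of $S$ gives $|K|\le24+2\cdot8=40$ or $|K|\le20+2\cdot10=40$.

In both extremal codes, every vector attains the maximal inner product with some other vector. So if $|K|=40$, Lemma 7 gives $|x|^2=\rho$ for every point outside $S$. The points of $\Phi_0$ are then integral in $K$, and part (i) applies. ∎

### Proof of Theorem 2

Let $S$ be $D_5$, $L_5$, $Q_5$ or $R_5$, described by its necklace over $\Phi_0$. Call $x\in S^\circ$ a *deep hole* if $|x|^2=\frac54$. The deep holes were described in [CR, §3]. We derive what we need directly.

**Lemma 8.** We have $|x|^2\le\frac54$ on $S^\circ$. Every deep hole $(\xi,w)$ lies in one of the following Weyl orbits.

- In each gap $Oa$ or $Ob$, a single point with $\xi=0$, $|w|^2=\frac54$ and $w$ at angle $\alpha/2$ from $O$.
- In each gap $Oa$ or $Ob$, one orbit of four points with $\xi$ of type $b$ or $a$ respectively, $|w|^2=\frac12$ and $w$ at angle $45$ from $O$.
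- In each gap $ab$, one orbit of six points with $\xi$ of type $O$, $|w|^2=\frac14$ and $w$ bisecting the gap.

*Proof.* Take $\xi\in\Delta$. Write $w=sv+s'v'$ with $s,s'\ge0$, where $(\omega,v)$ and $(\omega',v')$ are consecutive beads. Define $w^*$ by
$$\langle w^*,v\rangle=1-\langle\xi,\omega\rangle,\qquad\langle w^*,v'\rangle=1-\langle\xi,\omega'\rangle.$$
Since $x\in S^\circ$,
$$|w|^2=s\langle w,v\rangle+s'\langle w,v'\rangle\le\langle w,w^*\rangle.$$
Thus $|w|\le|w^*|$, with equality only if $w=w^*$.

As $w^*$ is affine in $\xi$, the function $G(\xi)=|\xi|^2+|w^*|^2$ is strictly convex. Up to exchanging $a$ and $b$, the gap is $Oa$, with $\langle v_O,v_a\rangle=\frac12$, or $ab$, with $\langle v_a,v_b\rangle=\frac34$. The values at the vertices of $\Delta$ are:

| $\xi$ | $w^*$ in gap $Oa$ | $G$ | $w^*$ in gap $ab$ | $G$ |
|---|---|---|---|---|
| $0$ | $\frac34v_O+\frac12v_a$ | $\frac54$ | $\frac12v_a+\frac12v_b$ | $1$ |
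| $\omega_a$ | $\frac12v_O$ | $1$ | $-\frac14v_a+\frac34v_b$ | $\frac54$ |
| $\omega_O$ | $-\frac14v_O+\frac12v_a$ | $\frac54$ | $\frac14v_a+\frac14v_b$ | $\frac54$ |
| $\omega_b$ | $\frac14v_O+\frac12v_a$ | $\frac54$ | $\frac34v_a-\frac14v_b$ | $\frac54$ |

Hence $|x|^2\le\frac54$. Equality requires a vertex with $G=\frac54$ and $w=w^*$, so both coefficients of $w^*$ must be nonnegative. Three entries remain, and they are the three listed orbits. ∎

Now let $K\subset\mathbb R^6$ contain $S\times\{0\}$, and let $(x_i,h_i)$, $1\le i\le n$, be its points strictly on one side of $S$. By Lemmas 7 and 8, the unit vectors $u_i=x_i/|x_i|\in\mathbb R^5$ satisfy $t_{ij}=\langle u_i,u_j\rangle\le\frac15$ for $i\ne j$.

We apply the linear programming method of [DGS] to
$$f(t)=(t-\tfrac15)(t+\tfrac35)^2=t^3+t^2+\tfrac3{25}t-\tfrac9{125}.$$
Summing over all $i,j$, we have
$$\sum t_{ij}=\Bigl|\sum u_i\Bigr|^2\ge0,\qquad\sum t_{ij}^3=\Bigl|\sum u_i^{\otimes3}\Bigr|^2\ge0,\qquad\sum t_{ij}^2\ge\frac{n^2}5.$$
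The last inequality holds because the Gram matrix has trace $n$ and rank at most 5. Therefore
$$\tfrac{16}{125}n^2\le\sum f(t_{ij})\le nf(1)=\tfrac{256}{125}n.$$
So $n\le16$, and $|K|\le72$.

Suppose $n=16$. Then $t_{ij}\in\{\frac15,-\frac35\}$ for $i\neq j$, and $\sum u_i=0$. Each row of $(t_{ij})$ sums to zero, so it contains an entry $\frac15$. By the equality case of Lemma 7, $Y=\{x_1,\dots,x_{16}\}$ consists of deep holes, with pairwise inner products in $\{\frac14,-\frac34\}$.

We show that no such $Y$ exists for $Q_5$ or $R_5$. (This finite step was checked by a search in [CR].) In both necklaces we may place the beads $O$ at $\pm\beta$ and the beads of weight 4 at $0,\pm2\beta,180$.

- The single holes are at $\pm90$ and $\pm(90-\alpha)$. The cosines within these two pairs are $-1$ and $\frac7{25}$. So $Y$ contains at most 2 single holes.
- The six-point orbits are at $180\pm\alpha/2$. Inner products between the two orbits lie in $\mathbb Z+\frac3{20}$. So $Y$ meets at most one of them, in at most 6 points.
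- The four-point orbits are at $\beta\pm45$ and $-\beta\pm45$. An orbit of the first pair and one of the second are at angle $2\beta$ or $2\beta\pm90$. Their inner products lie in $\frac14\mathbb Z-\frac3{10}$ or $\frac14\mathbb Z\pm\frac25$. So $Y$ meets at most one pair, in at most 8 points.

Since $2+6+8=16$, the set $Y$ contains a whole six-point orbit and a whole pair of four-point orbits. By mirror symmetry, we may take that pair to be at $\beta\pm45$.

Each point $(\xi,w)$ of a four-point orbit has $\langle\xi,\xi'\rangle=\frac12$ for some point $(\xi',w')$ of the six-point orbit. Hence $\langle w,w'\rangle\le-\frac14$, so the angle between $w$ and $w'$ is at least $135$. The only direction at distance at least $135$ from both $\beta+45$ and $\beta-45$ is $180+\beta$. This differs from $180\pm\alpha/2$, a contradiction.

Thus $n\le15$ on each side, and $|K|\le70$. ∎

## 6. Proof of Theorem 3

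Let $d(x)$ be the squared distance from $x\in\mathbb R^3$ to $\Lambda$. The covering radius of $\Lambda$ is 1, so $0\le d\le1$. Put
$$\Psi(m_1,m_2,m_3)=2(m_1m_2+m_2m_3+m_3m_1)-m_1^2-m_2^2-m_3^2.$$

**Lemma 9.** If $x_1+x_2+x_3=0$ in $\mathbb R^3$ and $m_i=2-d(x_i)$, then $\Psi(m_1,m_2,m_3)\ge4$.

*Proof.* With $u_i=1-d(x_i)\in[0,1]$,
$$\Psi=3+2\sum u_i+2\sum_{i<j}u_iu_j-\sum u_i^2.$$
This is nondecreasing in each $u_i$ on $[0,1]^3$, and it equals 4 at $(0,\frac14,\frac14)$. So we are done if two of the $u_i$ are at least $\frac14$. Assume instead that $u_1,u_2<\frac14$.

For $i=1,2$, choose $n_i\in\mathbb Z^3$ with $\varepsilon_i=\|x_i-n_i\|_\infty\le\frac12$. Since $d(x_i)>\frac34$, the coordinate sum of $n_i$ is odd. Moving $n_i$ by one unit toward $x_i$ in a coordinate of largest error gives a point of $\Lambda$. Hence
$$d(x_i)\le(1-\varepsilon_i)^2+2\varepsilon_i^2,\qquad\text{that is,}\qquad u_i\ge2\varepsilon_i-3\varepsilon_i^2.$$
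The last expression is at least $\frac14$ on $[\frac16,\frac12]$. So $\varepsilon_i<\frac16$ and $u_i\ge\frac32\varepsilon_i$.

Put $s=u_1+u_2<\frac12$. Since $n_1+n_2\in\Lambda$,
$$1-u_3=d(x_1+x_2)\le3(\varepsilon_1+\varepsilon_2)^2\le\tfrac43s^2\le s.$$
Therefore
$$\Psi=4+2s(1+u_3)-(u_1-u_2)^2-(1-u_3)^2\ge4+2s-2s^2\ge4.\qquad∎$$

The next lemma is the Neuberg–Pedoe inequality [P]. We include its short proof.

**Lemma 10.** If a triangle has angles $\theta_1,\theta_2,\theta_3$, and $m_1,m_2,m_3>0$ satisfy $\Psi(m)\ge0$, then $\sum m_i\cot\theta_i\ge\sqrt{\Psi(m)}$.

*Proof.* Put $M=\sum m_i$, $k=\sum\cot\theta_i>0$ and $y_i=k-\cot\theta_i$. The identity $\sum_{i<j}\cot\theta_i\cot\theta_j=1$ gives $k^2=1+\frac12\sum y_i^2$. Also $M^2=\Psi+2\sum m_i^2$. By Cauchy–Schwarz, $Mk\ge\sqrt\Psi+\sum m_iy_i$, which is the claim. ∎

Since the covering radius of $\Lambda$ is less than $\sqrt2$, distinct cosets of $\Lambda$ in $X$ have distinct projections to the orthogonal plane. So
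$$X=\bigcup_{v\in V}\{v\}\times(t_v+\Lambda)$$
for some $V\subset\mathbb R^2$ and shifts $t_v\in\mathbb R^3$. For distinct $v,v'\in V$, the packing condition is
$$|v-v'|^2\ge m(v,v'):=2-d(t_v-t_{v'}).\tag{5}$$

Suppose a square of side $L$ contains $N\ge1$ points of $V$. Repeat these points, with their shifts, with period $L+2$ in both directions. Condition (5) still holds, because points in different copies of the square are at distance at least 2.

Take a periodic Delaunay triangulation of this periodic set. Modulo the periods it has $2N$ triangles, of total area $(L+2)^2$. For an edge $e$, let $\ell_e$ be its length, $m_e$ the bound in (5), and $\theta,\theta'$ the two opposite angles. The Delaunay property gives $\theta+\theta'\le180$, so
$$\kappa_e:=\cot\theta+\cot\theta'\ge0.$$

Any triangle with sides $\ell_i$ and opposite angles $\theta_i$ has area $\frac14\sum\ell_i^2\cot\theta_i$. Summing modulo the periods,
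$$4(L+2)^2=\sum_e\kappa_e\ell_e^2\ \ge\ \sum_e\kappa_em_e=\sum_{\text{triangles}}\ \sum_{i=1}^3m_i\cot\theta_i\ \ge\ 2\cdot2N.$$
The last step uses Lemmas 9 and 10, since the three differences of shifts around a triangle sum to zero.

Thus every square of side $L$ contains at most $(L+2)^2$ points of $V$. Tiling the plane by such squares and letting $L\to\infty$ shows that $V$ has upper density at most 1. As $\Lambda$ has covolume 2, the same bound shows that $X$ has upper density at most $\frac12$ point per unit volume. This is the density of the $D_5$ lattice. ∎

Finally, a valid four-colored configuration in the sense of [CR] is a planar set colored by $\mathbb Z/4$ in which equal, adjacent and opposite colors are at distance at least $\sqrt2$, $\sqrt5/2$ and $1$, respectively. This is condition (5) with shifts in $\Lambda^*/\Lambda\cong\mathbb Z/4$. Such a set therefore has upper density at most 1, which proves [CR, Conjecture 4.1].
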